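\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{paragr}[thm]{}
\newtheorem*{notations}{Notations and Terminology}
\allowdisplaybreaks

\newcommand\Nl{N_l}
\newcommand\cl{c_l}
\newcommand\hp{\mathbin{|}}
\newcommand\vp{\mathbin{/}}
\newcommand\bu{\bullet}
\newcommand\lf{_{\mathrm l}}
\newcommand\rt{_{\mathrm r}}
\newcommand\smp[1]{\langle #1\rangle}
\newcommand\Gr{\mathcal G}

\title{On the nerve of a normalised oplax 3-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
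We give a short proof of Gagna's theorem that normalised oplax $3$-functors
between strict $3$-categories form a category, isomorphic to that of
simplicial oplax $3$-morphisms between Street nerves. The image of a
$3$-simplex is a pasting of four squares, and the image of a $4$-simplex is a
pasting of eight cubes, which commute by the coherence axioms. For the
converse, we show that the decomposition into four squares already takes
place in the nerve of the source. We also find that one of the three
conditions defining simplicial oplax $3$-morphisms implies the other two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The orientals of Street~\cite{Street} attach a simplicial set $NA$ to every
strict higher category~$A$. When $A$ and $B$ are $2$-categories, the
simplicial maps $NA\to NB$ are exactly the normalised oplax $2$-functors,
see~\cite{BFB,LackPaoli}. One dimension higher, a simplicial map may treat
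differently the two triangles that represent a given $2$-cell, and so it need
not act on cells at all. Gagna~\cite{Gagna} defined normalised oplax
$3$-functors by cellular data and fourteen coherences, and proved that they
correspond bijectively to the simplicial maps that keep three families of
$3$-simplices thin. He deduced that they form a category. Our purpose is to
give a simpler proof of this result, which is Theorem~\ref{thm:main} below.
The strictification constructed in~\cite[\S5]{Gagna} is a separate matter and
is not discussed here.

The proof in~\cite{Gagna}, the only one we know of, has two long parts. To
see that an oplax $3$-functor $F$ acts on $4$-simplices, a pentagon is
dissected into fifteen regions, whose commutativity is computed case by case.
In the other direction, some thirty $4$-simplices are constructed one at a
time, in order to compare the various encodings of a cell, to compose the
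simplicial maps, to obtain the coherences and to recover the map from its
cellular data.

We replace both parts by the use of a single subdivision. A $3$-simplex is a
square in a hom-$2$-category, and a $4$-simplex is a commutative cube. In the
image of a simplex under~$F$, each edge of this square or cube is the
composite of two steps: the image of a $2$-cell, and then a comparison cell
$F(gf)\to Fg\,Ff$. The square is thereby divided into four squares, which are
the four kinds of $3$-cells provided by~$F$. The cube is divided into eight
cubes, which are the coherences of~$F$. Since commutative cubes can be pasted,
$F$ acts on $4$-simplices.

For the converse, we observe that $3$-simplices can themselves be pasted, that
every $3$-simplex is a pasting of four elementary ones, and that Gagna's
simplicial maps preserve pastings. This gives the value of such a map on
\emph{every} $3$-simplex before any of the cube axioms has been checked. Each
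of these axioms then follows by substitution in the equation of one
$4$-simplex, and no further work is needed to recover the map. Along the way,
two of Gagna's three conditions turn out to be redundant, and the remaining
one is visibly stable under composition.

The definitions, the formula for the image of a $3$-simplex and the formulas
for a composite are Gagna's. So are the first five $4$-simplices of
paragraph~\ref{par:coh}, and the computation in~\cite[\S4]{Gagna} is a
forerunner of our factorisation~\eqref{eq:factor}. Our tools are classical.
Lemma~\ref{lem:sort} is a form of Gray's coherence for lax cubes~\cite{Gray},
proved by Newman's diamond argument~\cite{Newman}. The operations on simplices
come from Steiner's algebra of wedges~\cite{SteinerNerves}, itself a
counterpart of the thin fillers of complicial sets~\cite{Verity}. The squares
$U_\alpha$ and $V_\alpha$ below are the connections used by Spencer and by
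Brown and Mosa to pass between double categories and $2$-categories,
see~\cite{BrownMosa}. We prove what we need of all this. The only result taken
from the literature is the standard description of the simplices of $NA$ in
paragraph~\ref{par:nerve}.

\begin{notations}
All $3$-categories are small and strict. We write the compositions $\ast_0$,
$\ast_1$ and $\ast_2$ as juxtaposition, $\circ$ and $\bu$ respectively, from
right to left and in decreasing order of precedence. Identity cells are called
\emph{trivial} and are denoted by~$1$. The hom-$2$-categories of $A$ are
written $A(a,a')$, but the dimension of a cell is always counted in~$A$. The
faces and degeneracies of a simplicial set are $d_i$ and~$s_i$.
\end{notations}

\section{Normalised oplax 3-functors}

\subsection{Recall: the Street nerve}

\begin{paragr}\label{par:nerve}
Let $A$ be a $3$-category. Since the orientals are freely generated by their
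atoms~\cite{Street,SteinerChain}, an $n$-simplex $x$ of $NA$ consists of
objects $x_i$ and of cells
\[
x_{ij}\colon x_i\to x_j,\qquad
x_{ijk}\colon x_{ik}\to x_{jk}x_{ij},\qquad
x_{ijk\ell}\colon x_{k\ell}x_{ijk}\circ x_{ik\ell}\to
x_{jk\ell}x_{ij}\circ x_{ij\ell}
\]
of dimensions $1$, $2$ and $3$, indexed by strictly increasing lists in
$\{0,\dots,n\}$, such that the equation
\begin{equation}\label{eq:P}\tag{P}
\begin{split}
&(x_{234}x_{12}x_{01}\circ x_{0124})\bu(x_{34}x_{23}x_{012}\circ x_{0234})\\
&\qquad=(x_{1234}x_{01}\circ x_{014})\bu(x_{34}x_{123}x_{01}\circ x_{0134})
\bu(x_{34}x_{0123}\circ x_{034})
\end{split}
\end{equation}
holds with any five increasing indices in place of $0,\dots,4$. Simplicial
operators act by reindexing, a cell with a repeated index being trivial. For
$1\le n\le3$, we call $x_{0\dots n}$ the \emph{principal cell} of $x$, and we
say that $x$ is \emph{thin} if this cell is trivial.

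It follows that a simplicial map $NA\to NB$ is the same as a map on simplices
of dimension at most~$3$ that commutes with faces and degeneracies and takes
the faces of each $4$-simplex to a family satisfying~\eqref{eq:P}.
\end{paragr}

\subsection{Squares and cubes}

\begin{paragr}\label{par:grid}
A \emph{grid} in $A(a,a')$ is a labelling of a box
$\prod_{k=1}^d\{0,\dots,m_k\}$, with $d\le3$, of the following kind. Vertices
carry $1$-cells $a\to a'$. Unit edges carry $2$-cells between these, pointing
in the increasing direction. A unit square in directions $i<j$ carries a
$3$-cell from the composite along ``$j$, then $i$'' to the composite along
``$i$, then~$j$''.

An increasing path from the first to the last vertex is a word in the letters
$1,\dots,d$, read from left to right. A \emph{move} replaces a factor $ji$
with $i<j$ by $ij$. It determines a $3$-cell, namely the label of a unit
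square $\circ$-whiskered by the rest of the path. A \emph{sorting} is a
sequence of moves ending at the non-decreasing word.

A \emph{cube} is a grid of shape $\{0,1\}^3$. We denote by $S_k$ and $S'_k$
its faces on which the $k$-th coordinate is $0$ and $1$ respectively. The cube
\emph{commutes} if the sortings $321\to231\to213\to123$ and
$321\to312\to132\to123$ have the same composite, that is, if
\begin{equation}\label{eq:cube}
S_3\bu S'_2\bu S_1=S'_1\bu S_2\bu S'_3,
\end{equation}
where each face is whiskered by the remaining edge of the path.
\end{paragr}

\begin{lemma}\label{lem:sort}
If all unit cubes of a grid commute, then all sortings of a given word have
the same composite.
\end{lemma}

\begin{proof}
We use induction on the number of inversions of the word~$w$. Consider two
sortings, with first moves $w\to w'$ and $w\to w''$. If these moves coincide,
we apply the inductive hypothesis. Otherwise they are disjoint or they overlap
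in a factor~$321$. In the first case we perform both, in either order, and in
the second we sort $321$ in its two ways. This gives sequences
$w\to w'\to\dots\to u$ and $w\to w''\to\dots\to u$ with the same composite, by
the exchange law or by the commutativity of a unit cube. Append a sorting of
$u$ to both. By the inductive hypothesis for $w'$ and $w''$, the results have
the same composites as the two given sortings.
\end{proof}

\begin{paragr}\label{par:paste}
A \emph{square} is a grid of shape $\{0,1\}^2$. We draw direction $1$
rightwards and direction $2$ downwards, and we write $S=(t,l,b,r;\Gamma)$,
listing the top, left, bottom and right edges and the $3$-cell
$\Gamma\colon b\circ l\to r\circ t$. By the lemma, a two-dimensional grid has
a well-defined composite square. We write $S\hp S'$ for the composite with $S$
to the left of $S'$, and $S\vp S'$ for the composite with $S$ above~$S'$.
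Their $3$-cells are respectively
\begin{equation}\label{eq:paste}
(\Gamma'\circ t)\bu(b'\circ\Gamma)\qquad\text{and}\qquad
(r'\circ\Gamma)\bu(\Gamma'\circ l).
\end{equation}
The composites of the six sides of a three-dimensional grid form a cube.
\emph{This outer cube commutes if all the unit cubes do}, since both members
of its equation~\eqref{eq:cube} are sortings of $3^{m_3}2^{m_2}1^{m_1}$.
\end{paragr}

\begin{paragr}\label{par:bracket}
An $n$-simplex $x$ of $NA$, with $n=3$ or $4$, determines a grid $[x]$ of
shape $\{0,1\}^{n-1}$ in $A(x_0,x_n)$. The vertex $v$ carries the composite of
the edges of $x$ along the path from $0$ to $n$ through those $k$ with
$v_k=1$. An edge in direction $k$ \emph{inserts} $k$ in the path, by means of
a whiskered $2$-cell of~$x$. For $n=3$ we set
\[
[x]=(x_{013},\ x_{023},\ x_{23}x_{012},\ x_{123}x_{01};\ x_{0123}).
\]
For $n=4$ the faces are
\begin{equation}\label{eq:faces}
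S_k=[d_kx]\quad(k=1,2,3),\qquad S'_1=[d_0x]\,x_{01},\qquad
S'_3=x_{34}\,[d_4x],
\end{equation}
and $S'_2$ is the square with trivial $3$-cell that expresses the exchange law
for $x_{234}$ and~$x_{012}$. This cube is defined without
using~\eqref{eq:P}, and \eqref{eq:P} says precisely that it commutes.
\end{paragr}

\subsection{The cellular definition}

In what follows $f,g,h,e$ are consecutive $1$-cells, and
$\alpha\colon f\to f'$, $\beta\colon g\to g'$ and $\gamma\colon h\to h'$ are
$2$-cells.

\begin{paragr}[Data and normalisation]\label{par:data}
A \emph{normalised oplax $3$-functor} $F\colon A\to B$ consists of a map on
objects, strict $2$-functors $F\colon A(a,a')\to B(Fa,Fa')$, $2$-cells
$F_{g,f}\colon F(gf)\to Fg\,Ff$, and $3$-cells
\begin{align*}
W(h,g,f)&\colon Fh\,F_{g,f}\circ F_{h,gf}\to F_{h,g}\,Ff\circ F_{hg,f},\\
R(g,\alpha)&\colon Fg\,F\alpha\circ F_{g,f}\to F_{g,f'}\circ F(g\alpha),\\
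L(\beta,f)&\colon F_{g',f}\circ F(\beta f)\to F\beta\,Ff\circ F_{g,f}.
\end{align*}
Each of these is displayed in the form $b\circ l\to r\circ t$, and we also
regard it as a square. The normalisation conditions are that
$F(1_a)=1_{Fa}$, and that each of $F_{g,f}$, $W(h,g,f)$, $R(g,\alpha)$ and
$L(\beta,f)$ is trivial as soon as one of its arguments is trivial.
\end{paragr}

\begin{paragr}[Coherences]\label{par:axioms}
These data are required to satisfy
\begin{equation}\tag{C0}
R(g,\alpha'\circ\alpha)=R(g,\alpha)\hp R(g,\alpha'),\qquad
L(\beta'\circ\beta,f)=L(\beta,f)\vp L(\beta',f),
\end{equation}
and the seven equations below. In the last two,
$\Gamma\colon\alpha_0\to\alpha_1$ and $\Delta\colon\beta_0\to\beta_1$ are
$3$-cells, with $\alpha_i\colon f\to f'$ and $\beta_i\colon g\to g'$.
{\small
\begin{align*}
&(F_{e,h}\,Fg\,Ff\circ W(eh,g,f))\bu(Fe\,Fh\,F_{g,f}\circ W(e,h,gf))
\tag{C1}\\*
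&\quad=(W(e,h,g)\,Ff\circ F_{ehg,f})\bu(Fe\,F_{h,g}\,Ff\circ W(e,hg,f))
\bu(Fe\,W(h,g,f)\circ F_{e,hgf}),\\[3pt]
&(F_{h,g}\,Ff'\circ R(hg,\alpha))\bu(Fh\,Fg\,F\alpha\circ W(h,g,f))
\tag{C2}\\*
&\quad=(W(h,g,f')\circ F(hg\alpha))\bu(Fh\,F_{g,f'}\circ R(h,g\alpha))
\bu(Fh\,R(g,\alpha)\circ F_{h,gf}),\\[3pt]
&(F_{h,g'}\,Ff\circ L(h\beta,f))\bu(W(h,g',f)\circ F(h\beta f))
\bu(Fh\,F_{g',f}\circ R(h,\beta f))\tag{C3}\\*
&\quad=(R(h,\beta)\,Ff\circ F_{hg,f})\bu(Fh\,F\beta\,Ff\circ W(h,g,f))
\bu(Fh\,L(\beta,f)\circ F_{h,gf}),\\[3pt]
&(F\gamma\,Fg\,Ff\circ W(h,g,f))\bu(Fh'\,F_{g,f}\circ L(\gamma,gf))
\tag{C4}\\*
&\quad=(L(\gamma,g)\,Ff\circ F_{hg,f})\bu(F_{h',g}\,Ff\circ L(\gamma g,f))
\bu(W(h',g,f)\circ F(\gamma gf)),\\[3pt]
&(F\beta\,Ff'\circ R(g,\alpha))\bu(Fg'\,F\alpha\circ L(\beta,f))
=(L(\beta,f')\circ F(g\alpha))\bu(R(g',\alpha)\circ F(\beta f)),
\tag{C5}\\[3pt]
&(F_{g,f'}\circ F(g\Gamma))\bu R(g,\alpha_0)
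=R(g,\alpha_1)\bu(Fg\,F\Gamma\circ F_{g,f}),\tag{C6}\\[3pt]
&L(\beta_1,f)\bu(F_{g',f}\circ F(\Delta f))
=(F\Delta\,Ff\circ F_{g,f})\bu L(\beta_0,f).\tag{C7}
\end{align*}}
\end{paragr}

\begin{rem}
This is the definition of~\cite[\S1.2]{Gagna}, with letters in place of trees.
Five of the fourteen coherences listed there, together with the normalisation,
say that $F$ is a strict $2$-functor on each hom. The other nine are
(C0)--(C7), up to misprints in the arXiv text: a wrong argument in~(C1), a
superfluous whisker in the first equation of~(C0), and the omission of the
factors $R$ and $L$ from (C6) and~(C7). Without those factors the two members
are not parallel. The intended form is the one applied in diagram~(3)
of~\cite[\S1.3]{Gagna} and encoded by the corresponding $4$-simplex
of~\cite[\S3.2]{Gagna}.
\end{rem}

\subsection{From cells to simplices}

Fix a normalised oplax $3$-functor $F\colon A\to B$.

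\begin{paragr}\label{par:NlF}
We define $y=\Nl F(x)$ for the simplices $x$ of $NA$ of dimension at most~$3$.
We set
\begin{equation}\label{eq:two}
y_i=Fx_i,\qquad y_{ij}=Fx_{ij},\qquad
y_{ijk}=F_{x_{jk},x_{ij}}\circ Fx_{ijk}.
\end{equation}
If $x$ is a $3$-simplex and $(f,g,h)=(x_{01},x_{12},x_{23})$, then $[y]$ is
the composite of the grid
\begin{equation}\label{eq:four}
\begin{tikzcd}[column sep=5.5em,row sep=2.8em]
Fx_{03}\ar[r,"Fx_{013}"]\ar[d,"Fx_{023}"']\ar[dr,phantom,"{F[x]}"]
& F(x_{13}f)\ar[r,"{F_{x_{13},f}}"]\ar[d]\ar[dr,phantom,"{L(x_{123},f)}"]
& Fx_{13}\,Ff\ar[d,"{Fx_{123}\,Ff}"]\\
F(hx_{02})\ar[r]\ar[d,"{F_{h,x_{02}}}"']\ar[dr,phantom,"{R(h,x_{012})}"]
& F(hgf)\ar[r]\ar[d]\ar[dr,phantom,"{W(h,g,f)}"]
& F(hg)\,Ff\ar[d,"{F_{h,g}\,Ff}"]\\
Fh\,Fx_{02}\ar[r,"{Fh\,Fx_{012}}"']
& Fh\,F(gf)\ar[r,"{Fh\,F_{g,f}}"']
& Fh\,Fg\,Ff
\end{tikzcd}
\end{equation}
Explicitly,
\begin{equation}\label{eq:three}
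\begin{split}
y_{0123}={}&(F_{h,g}\,Ff\circ L(x_{123},f)\circ Fx_{013})
\bu(W(h,g,f)\circ Fx_{0123})\\
&\bu(Fh\,F_{g,f}\circ R(h,x_{012})\circ Fx_{023}).
\end{split}
\end{equation}
This assignment commutes with faces by construction. To see that it commutes
with degeneracies it is enough, by induction on the dimension, to see that
degenerate simplices have thin images. This follows from the normalisation.
For instance, a $3$-simplex in the image of $s_0$, $s_1$ or $s_2$ is thin and
has respectively $(f,x_{012})$, $(g,x_{012},x_{123})$ or $(h,x_{123})$
trivial, so that all four $3$-cells of~\eqref{eq:four} are trivial.
\end{paragr}

\begin{paragr}[The subdivided cube]\label{par:sub}
The grid~\eqref{eq:four} is the case $n=3$ of a grid $\Gr(x)$ of shape
$\{0,1,2\}^{n-1}$, which we now define for an $n$-simplex $x$ with $n=3$
or~$4$.

Given a vertex $v$, take the path from $0$ to $n$ through those $k$ with
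$v_k\ge1$, and cut it into \emph{pieces} at those $k$ with $v_k=2$. Apply $F$
to the composite of each piece, and compose the results. For example,
$(1,2,0)$ carries $Fx_{24}\,F(x_{12}x_{01})$.

Raising $v_k$ affects only the piece whose endpoints surround~$k$. The step
from $0$ to $1$ inserts $k$ in this piece by a $2$-cell $\alpha$ of $A$, and
is labelled~$F\alpha$. The step from $1$ to $2$ cuts the piece into two parts
with composites $f$ and $g$, and is labelled~$F_{g,f}$. Here and below, labels
are whiskered by the images of the unaffected pieces.

Consider a unit square with first vertex $v$ and directions $i<j$. If its two
steps affect different pieces, they commute by the exchange law and we take
the trivial $3$-cell. Otherwise we follow the pattern of~\eqref{eq:four}:
\[
\begin{array}{c|cccc}
(v_i,v_j)&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
\text{label}&FS&L(\beta,f)&R(g,\alpha)&W(h,g,f)
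\end{array}
\]
In the first case, $S$ is the square formed by the two insertions in the
piece, as in paragraph~\ref{par:bracket}. In the other cases, the arguments
are the composites of the parts into which the piece is being cut, except that
a part receiving an insertion contributes the $2$-cell of that insertion.
\end{paragr}

\begin{prop}\label{prop:nerve}
The assignment $\Nl F$ extends uniquely to a simplicial map $NA\to NB$.
\end{prop}

\begin{proof}
Let $x$ be a $4$-simplex and let $y$ be the family of cells given by the
images of its faces. The side $v_k=0$ of $\Gr(x)$ is $\Gr(d_kx)$. The sides
$v_1=2$ and $v_3=2$ are $\Gr(d_0x)\,Fx_{01}$ and $Fx_{34}\,\Gr(d_4x)$, and the
side $v_2=2$ has only trivial $3$-cells. By~\eqref{eq:faces}, the outer cube
of $\Gr(x)$ is therefore~$[y]$. By paragraphs~\ref{par:nerve},
\ref{par:paste} and~\ref{par:bracket}, it remains to see that the eight unit
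cubes commute.

We name a unit cube by its first vertex $v\in\{0,1\}^3$. The cube $000$ is the
image of the commutative cube $[x]$ under a strict $2$-functor. For any
other~$v$, break $x$ into simplices on consecutive vertices at those $k$ with
$v_k=1$. Name their principal cells, from last to first, as in the second
column below; for a $3$-simplex, use its square $S=(t,l,b,r;\Gamma)$. Thus
$(h,\beta,f)=(x_{34},x_{123},x_{01})$ for $v=101$, and $(g,S)=(x_{34},[d_4x])$
for $v=001$. Paragraph~\ref{par:sub} gives the following faces.
{\footnotesize
\[
\setlength{\arraycolsep}{4pt}\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc|ccc}
v&&S_3&S'_2&S_1&S'_1&S_2&S'_3\\\hline
111&e,h,g,f&W(eh,g,f)&1&W(e,h,gf)&W(e,h,g)\,Ff&W(e,hg,f)&Fe\,W(h,g,f)\\
011&h,g,\alpha&R(hg,\alpha)&1&W(h,g,f)&W(h,g,f')&R(h,g\alpha)&Fh\,R(g,\alpha)\\
101&h,\beta,f&L(h\beta,f)&W(h,g',f)&R(h,\beta f)&R(h,\beta)\,Ff&W(h,g,f)
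&Fh\,L(\beta,f)\\
110&\gamma,g,f&W(h,g,f)&1&L(\gamma,gf)&L(\gamma,g)\,Ff&L(\gamma g,f)&W(h',g,f)\\
010&\beta,\alpha&R(g,\alpha)&1&L(\beta,f)&L(\beta,f')&1&R(g',\alpha)\\
001&g,S&F(gS)&R(g,b)&R(g,l)&R(g,r)&R(g,t)&Fg\,FS\\
100&S,f&L(t,f)&L(r,f)&F(Sf)&FS\,Ff&L(l,f)&L(b,f)
\end{array}
\]}%
For the first five rows, equation~\eqref{eq:cube} is (C1), \dots, (C5). In the
last two rows, (C0) merges the two adjacent factors $R$, or $L$, in each
member of~\eqref{eq:cube}. What remains is (C6), or (C7), for the $3$-cell
$\Gamma\colon b\circ l\to r\circ t$.
\end{proof}

\section{Simplicial oplax 3-morphisms}

\begin{definition}\label{def:simp}
A thin $3$-simplex $x$ of $NA$ is said to be of type
\begin{itemize}
\item[(a)] if $x_{01}$, $x_{23}$, $x_{013}$ and $x_{023}$ are trivial;
\item[(b)] if $x_{01}$, $x_{012}$ and $x_{123}$ are trivial;
\item[(c)] if $x_{23}$ and $x_{123}$ are trivial;
\item[(c$'$)] if $x_{01}$ and $x_{012}$ are trivial.
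\end{itemize}
A \emph{simplicial oplax $3$-morphism} is a simplicial map
$\Phi\colon NA\to NB$ that sends the simplices of types (a), (b) and~(c) to
thin simplices.
\end{definition}

\begin{paragr}\label{par:types}
These are the three conditions of~\cite[\S3]{Gagna}, where the principal cells
of the images are called $\tau_{\mathrm d}$, $\gamma_{\mathrm l}$
and~$\varepsilon_{\mathrm l}$. The map $\Nl F$ satisfies them, since in each
case the normalisation makes the four $3$-cells of~\eqref{eq:four} trivial.

Condition (c) says that $d_0x$ lies in the image of $s_1$, and (c$'$) says
that $d_3x$ lies in the image of~$s_0$. Hence, if a simplex of one of these
two types has a thin image under a simplicial map, then the image has the same
type.
\end{paragr}

\subsection{Operations on simplices}

\begin{paragr}\label{par:elem}
A $2$-cell $\alpha$ is the principal cell of a unique triangle $\alpha\lf$
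with trivial edge $01$, and of a unique triangle $\alpha\rt$ with trivial
edge~$12$. Likewise, for a square $S$ there is a unique $3$-simplex $\smp S$
with trivial edges $01$ and $23$ whose square is~$S$. For a $2$-cell $\alpha$
and a $3$-cell $\Gamma\colon\alpha_0\to\alpha_1$, we set
\[
U_\alpha=(\alpha,\alpha,1,1;1),\qquad V_\alpha=(1,1,\alpha,\alpha;1),\qquad
\smp\Gamma=\smp{(1,\alpha_0,1,\alpha_1;\Gamma)}.
\]
By~\eqref{eq:paste}, pasting a square $V_\alpha$ above a given square, or a
square $U_\alpha$ below it, does not change its $3$-cell.
\end{paragr}

\begin{paragr}[Concatenation]\label{par:concat}
Let $x$ and $x'$ be simplices with vertices numbered $0,\dots,m$ and
$m,\dots,n$, where $0<m<n\le4$ and $x_m=x'_m$. We define an $n$-simplex
$x'\vee x$ restricting to $x$ and~$x'$. For a set of indices $I$ with
$\min I<m<\max I$, we put
\[
(x'\vee x)_I=x'_{I^+}\,x_{I^-},\qquad
I^-=\{i\in I: i<m\}\cup\{m\},\quad I^+=\{m\}\cup\{i\in I: i>m\},
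\]
taking the identity of this cell if its dimension is less than $|I|-1$.

This is indeed a simplex. If $x'$ is an edge $g$, it is obtained from $s_mx$
by whiskering by $g$ all cells of positive dimension that involve the last
vertex, which respects boundaries and~\eqref{eq:P}. The case where $x$ is an
edge is symmetric. If both are triangles, the faces other than $d_2$ are thin
simplices of the kinds just treated, the face $d_2$ is a thin simplex by the
exchange law, and \eqref{eq:P} holds because all its factors are trivial. The
formula also shows that $\vee$ is associative.
\end{paragr}

\begin{paragr}[Pasting]\label{par:pastesimp}
Let $u$ and $x$ be $3$-simplices. If $u_{23}$ is trivial and $d_3u=d_2x$, we
define a $3$-simplex $w=u\vp x$ by
\[
d_2w=d_2u,\quad d_3w=d_3x,\quad w_{23}=x_{23},\quad
w_{i23}=x_{i23}\circ u_{i23}\ \ (i=0,1),\quad [w]=[u]\vp[x].
\]
If $u_{01}$ is trivial and $d_0u=d_1x$, we define $w=u\hp x$ by
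\[
d_1w=d_1u,\quad d_0w=d_0x,\quad w_{01}=x_{01},\quad
w_{01j}=x_{01j}\circ u_{01j}\ \ (j=2,3),\quad [w]=[u]\hp[x].
\]
Every $3$-simplex $x$, with $(f,g,h)=(x_{01},x_{12},x_{23})$, factors as
\begin{equation}\label{eq:factor}
x=\Bigl(\smp{[x]}\hp\bigl((x_{123})\rt\vee f\bigr)\Bigr)\Bigm/
\Bigl(\bigl(h\vee(x_{012})\lf\bigr)\hp(h\vee g\vee f)\Bigr).
\end{equation}
Indeed, the two rows are the simplices with the cells
\[
\begin{array}{c|ccc|cccc|c}
&01&12&23&012&013&023&123&0123\\\hline
\text{upper}&f&hg&1&hx_{012}&x_{013}&x_{023}&x_{123}&x_{0123}\\
\text{lower}&f&g&h&x_{012}&hx_{012}&1&1&1
\end{array}
\]
and their vertical pasting is~$x$.
\end{paragr}

\begin{lemma}\label{lem:preserve}
Let $\Phi\colon NA\to NB$ be a simplicial map. If $\Phi$ sends the simplices
of type~{\rm(c)} to thin simplices, then $\Phi(u\vp x)=\Phi u\vp\Phi x$. If it
does so for type~{\rm(c$'$)}, then $\Phi(u\hp x)=\Phi u\hp\Phi x$.
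\end{lemma}

\begin{proof}
Consider the $4$-simplices $z$ such that $d_0z$ and $d_1z$ have type~(c), that
is, such that $z_{34}$, $z_{234}$, $z_{0234}$ and $z_{1234}$ are trivial. The
boundary conditions on these cells and equation~\eqref{eq:P} reduce to
\[
z_{24}=z_{23},\qquad z_{i24}=z_{i23}\circ z_{i34}\ \ (i=0,1),\qquad
z_{0124}=(z_{123}z_{01}\circ z_{0134})\bu(z_{0123}\circ z_{034}).
\]
These equations say that $d_3z=d_2z\vp d_4z$. Conversely, whenever $u\vp x$ is
defined, they define such a $z$ with $d_2z=u$ and $d_4z=x$. By
paragraph~\ref{par:types}, $\Phi$ preserves this class of $4$-simplices, and
the first claim follows.

For the second, use the $z$ such that $d_3z$ and $d_4z$ have type~(c$'$). The
equations are now
\[
z_{02}=z_{12},\qquad z_{02j}=z_{12j}\circ z_{01j}\ \ (j=3,4),\qquad
z_{0234}=(z_{1234}\circ z_{014})\bu(z_{34}z_{123}\circ z_{0134}),
\]
and they say that $d_1z=d_2z\hp d_0z$.
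\end{proof}

The two $4$-simplices in this proof are the wedges $x\wedge_2u$ and
$u\wedge_0x$ of~\cite{SteinerNerves}.

\begin{prop}\label{prop:one}
A simplicial map $\Phi\colon NA\to NB$ is a simplicial oplax $3$-morphism if
and only if it sends simplices of type~{\rm(c)} to simplices of type~{\rm(c)}.
In this case it preserves both pastings.
\end{prop}

\begin{proof}
The condition is necessary by paragraph~\ref{par:types}. Suppose that it
holds, so that $\Phi$ preserves vertical pasting. The simplex $\smp{U_\alpha}$
has type~(c), and its faces $d_0$ and $d_3$ are degenerate. Its image is
therefore of the form~$\smp{U_{\alpha'}}$.

The simplices of type~(a) are the $\smp{V_\alpha}$, and
$\smp{V_\alpha}\vp\smp{U_\alpha}=s_0(\alpha\rt)$. Hence
$\Phi\smp{V_\alpha}\vp\smp{U_{\alpha'}}$ is degenerate. By
paragraph~\ref{par:elem} it has the same principal cell as
$\Phi\smp{V_\alpha}$, which is thus thin.

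A simplex $x$ of type~(c$'$) satisfies $x_{023}=x_{123}\circ x_{013}$, so that
$x=\smp{U_{x_{013}}}\vp s_0d_0x$. Both factors have thin images, and therefore
so does~$x$. This covers type~(b), which is a special case of~(c$'$), and
Lemma~\ref{lem:preserve} shows that $\Phi$ preserves horizontal pasting.
\end{proof}

In particular, identities and composites of simplicial oplax $3$-morphisms are
again such morphisms. We denote by $3\text{-}\mathcal{C}at_\Delta$ the
resulting category, whose objects are the $3$-categories.

\subsection{From simplices to cells}

Fix a simplicial oplax $3$-morphism $\Phi\colon NA\to NB$. We construct a
normalised oplax $3$-functor $F=\cl\Phi$, which agrees with $\Phi$ on objects
and $1$-cells.

\begin{paragr}[Action on homs]\label{par:homs}
As in the last proof, there is a $2$-cell $F\alpha$ such that
$\Phi\smp{U_\alpha}=\smp{U_{F\alpha}}$. Taking faces gives
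$\Phi(\alpha\lf)=(F\alpha)\lf$ and $\Phi(\alpha\rt)=(F\alpha)\rt$. It follows
that $\Phi\smp{V_\alpha}=\smp{V_{F\alpha}}$, and that for every $3$-cell
$\Gamma\colon\alpha_0\to\alpha_1$ we have $\Phi\smp\Gamma=\smp{F\Gamma}$ for a
unique $F\Gamma\colon F\alpha_0\to F\alpha_1$.

The simplices $1_a$, $(1_f)\lf$ and $\smp{1_\alpha}$ are degenerate, so $F$
preserves identities. Applying $\Phi$ to
\[
\smp\Gamma\hp\smp{\Gamma'}=\smp{\Gamma'\bu\Gamma}\qquad\text{and}\qquad
\smp\Gamma\vp\smp{\Gamma'}=\smp{\Gamma'\circ\Gamma}
\]
shows that $F$ preserves $\bu$ and $\circ$ on $3$-cells, and hence also
$\circ$ on $2$-cells. So $F$ is a strict $2$-functor on each hom.

For a square $S=(t,l,b,r;\Gamma)$ we have
$\smp{V_t}\vp(\smp S\vp\smp{U_b})=\smp\Gamma$. Applying $\Phi$ and using
paragraph~\ref{par:elem}, we find that the principal cell of $\Phi\smp S$
is~$F\Gamma$. Thus $\Phi\smp S=\smp{FS}$.
\end{paragr}

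\begin{paragr}[Data and normalisation]\label{par:extract}
We define $F_{g,f}$, $W(h,g,f)$, $R(g,\alpha)$ and $L(\beta,f)$ as the
principal cells of the images under $\Phi$ of
\[
g\vee f,\qquad h\vee g\vee f,\qquad g\vee\alpha\lf,\qquad \beta\rt\vee f.
\]
Each face of the last three simplices is a concatenation of two edges or a
triangle of the form $(-)\lf$ or~$(-)\rt$. The squares of their images
therefore have the edges prescribed in paragraph~\ref{par:data}. Each of the
four simplices is degenerate when one of its arguments is trivial, which gives
the normalisation.
\end{paragr}

\begin{prop}\label{prop:formula}
On simplices of dimension at most $3$, the map $\Phi$ is given by
formulas~\eqref{eq:two} and~\eqref{eq:three}.
\end{prop}

\begin{proof}
Apply $\Phi$ to the factorisation~\eqref{eq:factor}. Since $\Phi$ preserves
both pastings, paragraphs~\ref{par:homs} and~\ref{par:extract} show that
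$[\Phi x]$ is the composite of the grid~\eqref{eq:four}. This
is~\eqref{eq:three}. The top edge gives~\eqref{eq:two} for the triangle
$d_2x$, and every triangle is of this form.
\end{proof}

\subsection{Coherences}

\begin{paragr}\label{par:coh}
The two equations (C0) are the images under $\Phi$ of
\[
g\vee(\alpha'\circ\alpha)\lf=(g\vee\alpha\lf)\hp(g\vee\alpha'\lf),\qquad
(\beta'\circ\beta)\rt\vee f=(\beta\rt\vee f)\vp(\beta'\rt\vee f).
\]
For each remaining coherence, let $z$ be the $4$-simplex obtained by
concatenating its arguments as in the table below, and let $y=\Phi z$.
Proposition~\ref{prop:formula} computes the cells of~$y$. After deleting the
factors that are trivial by normalisation, its $3$-cells are
{\small
\[
\setlength{\arraycolsep}{4pt}\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cc|ccc}
&z&y_{0124}&y_{0234}&y_{1234}&y_{0134}&y_{0123}\\\hline
\text{(C1)}&e\vee h\vee g\vee f&W(eh,g,f)&W(e,h,gf)&W(e,h,g)&W(e,hg,f)&W(h,g,f)\\
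\text{(C2)}&h\vee g\vee\alpha\lf&R(hg,\alpha)&W(h,g,f)&W(h,g,f')&R(h,g\alpha)
&R(g,\alpha)\\
\text{(C3)}&h\vee\beta\lf\vee f&L(h\beta,f)&X&R(h,\beta)&W(h,g,f)&L(\beta,f)\\
\text{(C4)}&\gamma\rt\vee g\vee f&W(h,g,f)&L(\gamma,gf)&L(\gamma,g)
&L(\gamma g,f)&W(h',g,f)\\
\text{(C5)}&\beta\rt\vee\alpha\lf&R(g,\alpha)&L(\beta,f)&L(\beta,f')&1
&R(g',\alpha)\\
\text{(C6)}&g\vee\smp\Gamma&F_{g,f'}\circ F(g\Gamma)&R(g,\alpha_0)
&R(g,\alpha_1)&1&F\Gamma\\
\text{(C7)}&\smp\Delta\vee f&1&Y&F\Delta&L(\beta_0,f)&1
\end{array}
\]}%
where
\[
X=(W(h,g',f)\circ F(h\beta f))\bu(Fh\,F_{g',f}\circ R(h,\beta f)),\qquad
Y=L(\beta_1,f)\bu(F_{g',f}\circ F(\Delta f)).
\]
The $2$-cells of $y$ that occur as whiskers in~\eqref{eq:P} are
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
&\text{(C1)}&\text{(C2)}&\text{(C3)}&\text{(C4)}&\text{(C5)}&\text{(C6)}
&\text{(C7)}\\\hline
y_{234}&F_{e,h}&F_{h,g}&F_{h,g'}&F\gamma&F\beta&1&F\beta_1\\
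y_{012}&F_{g,f}&F\alpha&1&F_{g,f}&F\alpha&1&1\\
y_{014}&F_{ehg,f}&F(hg\alpha)&F_{hg,f}&F_{hg,f}&F(g\alpha)&1&F_{g,f}\\
y_{123}&F_{h,g}&F_{g,f'}&F\beta&F_{h',g}&F_{g',f'}&F\alpha_1&1\\
y_{034}&F_{e,hgf}&F_{h,gf}&F_{h,gf}&F(\gamma gf)&F(\beta f)&F_{g,f}
&F(\beta_0f)
\end{array}
\]}%
With these values, equation~\eqref{eq:P} for $y$ is the indicated coherence.
It holds because $y$ is a $4$-simplex of~$NB$. Hence $\cl\Phi$ is a normalised
oplax $3$-functor.
\end{paragr}

\section{Correspondence}

\begin{paragr}\label{par:bij}
For a simplicial oplax $3$-morphism $\Phi$, Proposition~\ref{prop:formula}
says that $\Nl\cl\Phi$ and $\Phi$ agree in dimensions at most~$3$. They are
therefore equal.

Conversely, let $F$ be a normalised oplax $3$-functor, and evaluate
\eqref{eq:two} and~\eqref{eq:three} on
\begin{equation}\label{eq:six}
\alpha\lf,\qquad\smp\Gamma,\qquad g\vee f,\qquad h\vee g\vee f,\qquad
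g\vee\alpha\lf,\qquad\beta\rt\vee f.
\end{equation}
By normalisation, the principal cells obtained are $F\alpha$, $F\Gamma$,
$F_{g,f}$, $W(h,g,f)$, $R(g,\alpha)$ and $L(\beta,f)$. Hence $\cl\Nl F=F$, and
$\Nl$ is a bijection with inverse~$\cl$.
\end{paragr}

\begin{paragr}\label{par:comp}
Let $F\colon A\to B$ and $G\colon B\to C$ be normalised oplax $3$-functors,
whose structural $3$-cells we distinguish by superscripts. By
Proposition~\ref{prop:one}, the composite $\Nl G\,\Nl F$ is a simplicial oplax
$3$-morphism, so $GF=\cl(\Nl G\,\Nl F)$ is a normalised oplax $3$-functor. Its
data are found by applying \eqref{eq:two} and~\eqref{eq:three} for $G$ to the
images of the simplices~\eqref{eq:six} under~$\Nl F$. On cells of every
dimension, $GF$ is the composite of the maps $F$ and $G$, and
\begin{align*}
(GF)_{g,f}={}&G_{Fg,Ff}\circ G(F_{g,f}),\\
R^{GF}(g,\alpha)={}&\bigl(G_{Fg,Ff'}\circ G(R^F(g,\alpha))\bigr)
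\bu\bigl(R^G(Fg,F\alpha)\circ G(F_{g,f})\bigr),\\
L^{GF}(\beta,f)={}&\bigl(L^G(F\beta,Ff)\circ G(F_{g,f})\bigr)
\bu\bigl(G_{Fg',Ff}\circ G(L^F(\beta,f))\bigr),\\
W^{GF}(h,g,f)={}&\bigl(G_{Fh,Fg}\,GFf\circ L^G(F_{h,g},Ff)\circ G(F_{hg,f})\bigr)\\*
&\bu\bigl(W^G(Fh,Fg,Ff)\circ G(W^F(h,g,f))\bigr)\\*
&\bu\bigl(GFh\,G_{Fg,Ff}\circ R^G(Fh,F_{g,f})\circ G(F_{h,gf})\bigr).
\end{align*}
This is the composite described in~\cite[\S1.3 and \S4]{Gagna}.

We have $\Nl(GF)=\Nl G\,\Nl F$. Moreover, a strict $3$-functor, equipped with
trivial structural cells, is sent by $\Nl$ to its Street nerve; in particular
identities are sent to identities. Since $\Nl$ is injective, composition is
associative and unital.
\end{paragr}

Paragraphs~\ref{par:bij} and~\ref{par:comp} complete the proof of the
following theorem.

\begin{thm}[Gagna]\label{thm:main}
With the composition of paragraph~\ref{par:comp}, small $3$-categories and
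normalised oplax $3$-functors form a category
$\widetilde{3\text{-}\mathcal{C}at}$, and
\[
\Nl\colon\widetilde{3\text{-}\mathcal{C}at}\longrightarrow
3\text{-}\mathcal{C}at_\Delta
\]
is an isomorphism onto the category of small $3$-categories and simplicial
oplax $3$-morphisms.
\end{thm}

\end{document}
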